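\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator\row{Row}
\DeclareMathOperator\col{Col}
\DeclareMathOperator\mx{M}
\newcommand\op{^{\mathrm{op}}}
\newcommand\GreenD{\mathrel{\mathcal D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Short proofs of exactness for rings and semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exact semirings; separation; tropical semiring; group semirings}
\subjclass[2020]{16Y60, 15A80, 20M10}

\begin{abstract}
A semiring is exact if every vector outside the row or column space of a matrix
can be separated from that space by a pair of linear forms. Wilding, Johnson and
Kambites showed that proper quotients of principal ideal domains and
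anti-involutive semirings are exact, and that exactness passes to matrix
semirings and finite group semirings. We prove these statements at full strength,
each by a short calculation from the definition. No use is made of normal forms,
injective modules, or duality between row and column spaces.
\end{abstract}

\maketitle

\section{Introduction}
Removing subtraction from the axioms of a ring gives the notion of a
\textit{semiring}. Much of linear algebra is lost in the process, but one
principle often survives. Over a field, the system $uA=x$ has a solution $u$
precisely when $Av=0$ implies $xv=0$. Without subtraction the natural requirement
is that $Av=Aw$ should imply $xv=xw$. A semiring is called \textit{exact} if this
condition always guarantees a solution, and likewise with rows and columns
interchanged.

The notion is due to Wilding, Johnson and Kambites \cite{WJK}, who were motivated
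by separation theorems in tropical algebra \cite{CGQ,HK}. Their main result is a
supply of examples. Proper quotients of principal ideal domains are exact, and so
are the \textit{anti-involutive} semirings, which include the Boolean and finitary
tropical semirings. Matrix semirings and finite group semirings over an exact
semiring are again exact. The subject has since been developed in
\cite{JN,Shitov14,Shitov16,Wilding}, and for rings exactness has turned out to be
the older property of FP-injectivity (see \cite{Garkusha,Shitov16}).

The proofs in \cite{WJK} rest on a fair amount of structure theory. Rings are
treated using the Smith normal form and double orthogonal complements. A group
semiring is first realised as a retract of a matrix semiring. For anti-involutive
semirings the involution is shown to satisfy a cyclic law on matrices, and an
identity from the resulting duality of row and column spaces is fed into a
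criterion on kernels.

All of this can be avoided by retaining just one piece of information about an
inner product. Over a principal ideal domain we allow denominators and ask whether
the product is integral. Over a group semiring we ask for its coefficient at the
identity. Over an anti-involutive semiring we ask whether it lies below a certain
threshold. Each of these devices is classical, and is credited where it appears.
Our contribution is to show that they lead directly from the definition to the
theorem, in the generality of \cite{WJK}, where a semiring need have neither a
zero nor an identity. No result from the literature is assumed.

Section~\ref{sec_prelim} fixes terminology and Section~\ref{sec_exact} states the
main theorem. It is proved for rings in Section~\ref{sec_rings}, for group and
matrix semirings in Section~\ref{sec_matrix}, and for anti-involutive semirings in
Section~\ref{sec_anti}. Section~\ref{sec_greens} recovers the application to
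Green's $\GreenD$ relation, and Section~\ref{sec_remarks} comments on the scope of
the arguments.

\section{Preliminaries}
\label{sec_prelim}
Our conventions are those of \cite{WJK}. A \textit{semiring} $S$ has an
associative and commutative addition, and an associative multiplication
distributing over it on both sides. Each non-empty finite $L\subseteq S$ is
required to have \textit{local identities} $0_L,1_L\in S$, meaning that
\[
a+0_Lb=a+b0_L=1_La=a1_L=a\qquad(a,b\in L).
\]
A \textit{subsemiring} must be closed under both operations and contain local
identities for every such $L$. Reversing the multiplication of $S$ gives the
\textit{opposite} semiring $S\op$.

For $A\in S^{m\times n}$ put
\[
\row(A)=\{uA:u\in S^{1\times m}\},\qquad\col(A)=\{Av:v\in S^{n\times1}\}.
\]
Thanks to the local identities, these sets contain the rows and the columns of
$A$ respectively. The $k\times k$ matrices form the \textit{matrix semiring}
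$\mx_k(S)$. For a finite group $\Gamma$, the \textit{group semiring} $S\Gamma$
consists of the functions $\Gamma\to S$, with pointwise addition and the product
\begin{equation}
\label{eq_convolution}
(fg)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta).
\end{equation}

All our modules consist of matrices. A map between them is \textit{left
$T$-linear} if it preserves sums and left multiplication by elements of the
semiring $T$, and \textit{right $T$-linear} is defined symmetrically. (In
\cite{WJK} the two requirements are merged into one equation, from which they are
recovered by substituting local identities.) An \textit{embedding} is an injective
linear map. A subsemiring $T$ of $\mx_k(S)$ is a \textit{right retract} if some
right $T$-linear map $\mx_k(S)\to T$ restricts to the identity on $T$, and
similarly on the left.

If $a+a=a$ for all $a\in S$ then $S$ is \textit{idempotent}. It is then ordered by
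writing $a\leq b$ when $a+b=b$. Sums are least upper bounds, multiplication
preserves the order, and matrices are compared entrywise. An idempotent semiring
is \textit{anti-involutive} if it has an involution $a\mapsto\overline a$ such that
\begin{equation}
\label{eq_cyclic}
ab\leq\overline c\quad\Longleftrightarrow\quad bc\leq\overline a\qquad(a,b,c\in S).
\end{equation}
The definition in \cite{WJK} asks for the implication
$ab\leq\overline c\Rightarrow ca\leq\overline b$ and its mirror image. This comes
to the same thing, since three applications of the implication return to the
starting inequality.

\section{Exactness and the main theorem}
\label{sec_exact}
Let $A\in S^{m\times n}$ and $x\in S^{1\times n}$. We say that $A$
\textit{determines} $x$ if
\[
Av=Aw\quad\Longrightarrow\quad xv=xw\qquad(v,w\in S^{n\times1}).
\]
Clearly $A$ determines every element of $\row(A)$. The definition of exactness,
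in contrapositive form, asks for the converse.

\begin{definition}
A semiring $S$ is \textit{exact} if every $A\in S^{m\times n}$ has the following
properties.
\begin{enumerate}
\item[(E1)] Each row vector determined by $A$ belongs to $\row(A)$.
\item[(E2)] If $y\in S^{m\times1}$ and $uA=u'A$ always implies $uy=u'y$, then
$y\in\col(A)$.
\end{enumerate}
\end{definition}

The next statement collects Corollaries 4.5 and 5.2 and Theorems 5.1, 5.3 and 6.6
of \cite{WJK}, numbered as in the arXiv version of December 2012.

\begin{theorem}[Wilding, Johnson and Kambites]
\label{thm_main}
The following semirings are exact:
\begin{enumerate}
\item[(a)] $P/rP$, where $P$ is a principal ideal domain and $0\neq r\in P$;
\item[(b)] $S\Gamma$, where $S$ is exact and $\Gamma$ is a finite group;
\item[(c)] $\mx_k(S)$, where $S$ is exact, and more generally any left and right
retract $T$ of $\mx_k(S)$ into which $S^{k\times1}$ and $S^{1\times k}$ embed as
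left and right $T$-modules respectively;
\item[(d)] every anti-involutive semiring.
\end{enumerate}
\end{theorem}

Transposition shows that (E2) for $S$ is (E1) for $S\op$, and each of the four
classes is closed under taking opposites. Indeed, the rings in (a) are
commutative. Inversion in $\Gamma$ identifies $(S\Gamma)\op$ with $S\op\Gamma$.
Transposition identifies $\mx_k(S)\op$ with $\mx_k(S\op)$ and exchanges the left
and right hypotheses in (c). Finally, reversing the products in \eqref{eq_cyclic}
gives the same law with $a$ and $c$ exchanged. It therefore suffices to prove (E1)
in each case.

\section{Dual lattices and exact rings}
\label{sec_rings}
In this section $P$ is a principal ideal domain and $R=P/rP$ with $r\neq0$. Every
field $K$ arises in this way, as $K[t]/tK[t]$.

Any submodule of $P^{1\times n}$ can be generated by $n$ elements. To see this,
choose a member whose first entry generates the ideal of all first entries, and
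apply induction to the members with first entry zero.

\begin{theorem}
\label{thm_ring}
For each $A\in R^{m\times n}$ there is a matrix $B\in R^{n\times n}$ such that
$\row(A)=\{x\in R^{1\times n}:xB=0\}$. In particular $R$ is exact.
\end{theorem}
\begin{proof}
Let $L\subseteq P^{1\times n}$ be the preimage of $\row(A)$, and let the rows of
$C\in P^{n\times n}$ generate $L$. The rows of $rI$ lie in $L$, so $rI=BC$ for some
$B\in P^{n\times n}$. Thus $C$ is invertible over the field of fractions, and
$B=rC^{-1}$. For $z\in P^{1\times n}$ we obtain
\[
z\in L\quad\Longleftrightarrow\quad zC^{-1}\in P^{1\times n}
\quad\Longleftrightarrow\quad zB\in rP^{1\times n}.
\]
Reduction modulo $r$ gives the first claim. It follows that $AB=0$ over $R$, so any
$x$ determined by $A$ satisfies $xB=0$ and lies in $\row(A)$.
\end{proof}

The columns of $C^{-1}$ span the lattice dual to $L$, and for $P=\mathbb Z$ this is
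the familiar duality of $q$-ary lattices \cite{MR}. The equation $CB=rI$ also shows
that $\col(B)=\{v:Av=0\}$ over $R$, so the explicit orthogonal complement of
\cite[Theorem 4.4]{WJK} is recovered without diagonalising $A$. Another route,
noted in \cite{WJK}, is to prove that $R$ is self-injective and then to
characterise exactness by the extension of linear maps.

\section{Group semirings and matrix semirings}
\label{sec_matrix}
Throughout this section $S$ is exact. A linear system over $S\Gamma$ is a linear
system over $S$ in the coefficients, and we need only write it down.

\begin{theorem}
\label{thm_group}
If $\Gamma$ is a finite group then $S\Gamma$ is exact.
\end{theorem}
\begin{proof}
To a row $x$, a column $v$ and a matrix $A$ over $S\Gamma$ associate a row, a
column and a matrix over $S$, with indices enlarged by $\alpha,\beta\in\Gamma$:
\[
x^\flat_{(j,\beta)}=x_j(\beta),\qquad
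v^\sharp_{(j,\beta)}=v_j(\beta^{-1}),\qquad
\widetilde A_{(i,\alpha),(j,\beta)}=A_{ij}(\alpha^{-1}\beta).
\]
The maps $\flat$ and $\sharp$ are bijections. Evaluating \eqref{eq_convolution} at
$\beta$, at $\alpha^{-1}$ and at $1$ gives, respectively,
\[
(uA)^\flat=u^\flat\widetilde A,\qquad
(Av)^\sharp=\widetilde Av^\sharp,\qquad
(xv)(1)=x^\flat v^\sharp.
\]
If $A$ determines $x$, then the last two identities show that $\widetilde A$
determines $x^\flat$. As $S$ is exact, $x^\flat=u^\flat\widetilde A$ for some $u$,
and the first identity gives $x=uA$.
\end{proof}

The pairing $(xv)(1)$ is the usual Frobenius form, long used in the study of
self-injective group rings \cite{Connell}. When $S$ is a ring, the groups for which
the group ring is exact are known completely \cite{Garkusha,Shitov14}.

Part (c) of Theorem~\ref{thm_main} is thus no longer needed for part (b). We prove
it by condensing the argument of \cite[Theorem 5.1]{WJK}.

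\begin{theorem}
\label{thm_matrix}
Every $T$ as in Theorem~\ref{thm_main}(c) is exact, and $\mx_k(S)$ is such a $T$.
\end{theorem}
\begin{proof}
Let $\phi\colon S^{k\times1}\to T$ be a left embedding and $\pi\colon\mx_k(S)\to T$
a right retraction, both to be applied block by block. Suppose that $A$ determines
$x$ over $T$, and regard both as matrices over $S$. For columns $v,w$ over $S$,
linearity and injectivity of $\phi$ give
\[
Av=Aw\ \Longrightarrow\ A\phi(v)=A\phi(w)\ \Longrightarrow\
x\phi(v)=x\phi(w)\ \Longrightarrow\ xv=xw.
\]
So $A$ determines each of the $k$ rows of $x$ over $S$. Hence $x=UA$ for a matrix
$U$ over $S$, and $x=\pi(x)=\pi(U)A$. For $T=\mx_k(S)$, take $\pi$ to be the
identity and $\phi(v)=[\,v\ \cdots\ v\,]$, and symmetrically on the other side.
\end{proof}

\section{Anti-involutive semirings}
\label{sec_anti}
Now let $S$ be anti-involutive. For a row or column $z$, let $\overline z$ be the
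vector obtained by transposing $z$ and applying the involution to each entry. We
shall use \eqref{eq_cyclic} only through the following observation.

\begin{lemma}
\label{lem_threshold}
If $z\in S^{1\times n}$, $w\in S^{n\times1}$ and $e\in S$ with $we=w$, then
\[
zw\leq\overline e\quad\Longleftrightarrow\quad w\leq\overline z.
\]
\end{lemma}
\begin{proof}
The left side says that $z_jw_j\leq\overline e$ for every $j$. By \eqref{eq_cyclic}
this is equivalent to $w_j=w_je\leq\overline{z_j}$ for every $j$.
\end{proof}

\begin{theorem}
\label{thm_anti}
Every anti-involutive semiring is exact.
\end{theorem}
\begin{proof}
Suppose that $A$ determines $x$. Then $Av\leq Aw$ implies $xv\leq xw$, because the
first inequality means $A(v+w)=Aw$. Define the row $u$ by $\overline u=A\overline x$.

Let $v\in S^{n\times1}$ be arbitrary, and let $e$ be a multiplicative local
identity for the entries of $v$ and $\overline x$. Lemma~\ref{lem_threshold} then
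applies to the columns $v$, $\overline x$ and $Av$. It gives
$x\overline x\leq\overline e$, and also the last step of the cycle
\[
v\leq\overline x\ \Longrightarrow\ Av\leq A\overline x\ \Longrightarrow\
xv\leq x\overline x\leq\overline e\ \Longrightarrow\ v\leq\overline x.
\]
This proves the first of the following equivalences, and the other two are
instances of the lemma:
\[
v\leq\overline x\ \Longleftrightarrow\ Av\leq\overline u\ \Longleftrightarrow\
uAv\leq\overline e\ \Longleftrightarrow\ v\leq\overline{uA}.
\]
Thus $\overline x$ and $\overline{uA}$ have the same lower bounds, and so $x=uA$.
\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

The vector $u$ is the standard candidate supplied by residuation. It underlies the
projector of Cohen, Gaubert and Quadrat \cite{CGQ}, and it is used in \cite{WJK}
too. The saving lies in the verification, where the associativity of $uAv$ replaces
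the cyclic law for matrices and the identities satisfied by the projector. When $S$
has an identity, the threshold $\overline1$ is the dualising element familiar from
involutive residuated lattices. Jipsen and Vannucci \cite{JV} use it to prove
self-injectivity for finite involutive semirings whose identity is the greatest
element.

\begin{example}
A totally ordered group, with maximum as addition and $\overline a=a^{-1}$, is
anti-involutive: here $ab\leq\overline c$ means $abc\leq1$, which is unaffected by
rotating the factors. The additive group of real numbers gives the finitary
tropical semiring. The same test applies when an absorbing $-\infty$ and a greatest
element $\infty$ are adjoined to it. In the Boolean semiring, with negation as
involution, $ab\leq\overline c$ means $abc=0$.

Infinite groups are also covered. Suppose that $S$ is anti-involutive and that the
functions from a group $\Gamma$ to $S$ form a semiring under
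\eqref{eq_convolution}, with sums read as suprema, as they do when $S$ is Boolean.
Put $\overline h(\gamma)=\overline{h(\gamma^{-1})}$. Then $fg\leq\overline h$ says
that $f(\alpha)g(\beta)\leq\overline{h(\gamma)}$ whenever $\alpha\beta\gamma=1$.
This condition is invariant under rotation, so the semiring is anti-involutive and
hence exact.
\end{example}

\section{Green's $\GreenD$ relation}
\label{sec_greens}
For matrices $A$ and $B$ over $S$, the relation $A\GreenD B$ means that some matrix
$C$ has $\row(C)=\row(A)$ and $\col(C)=\col(B)$. The following consequence of
exactness is \cite[Theorem 7.1]{WJK}, which extends the tropical case in \cite{HK}.
It too can be read off from the definition.

\begin{theorem}
Over an exact semiring, the conditions $A\GreenD B$, $\col(A)\cong\col(B)$ and
$\row(A)\cong\row(B)$ are equivalent.
\end{theorem}
\begin{proof}
By (E1), we have $\row(A)=\row(C)$ if and only if each of $A$ and $C$ determines
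the rows of the other. This says that $Av\mapsto Cv$ is a well-defined isomorphism
$\col(A)\to\col(C)$. Moreover, every isomorphism $\col(A)\to\col(B)$ has the form
$Av\mapsto Cv$ with $\col(C)=\col(B)$: take the columns of $C$ to be the images of
those of $A$. Hence the first two conditions are equivalent. For row spaces use
(E2), exchanging the roles of $A$ and $B$.
\end{proof}

\section{Remarks}
\label{sec_remarks}
The proof of Theorem~\ref{thm_anti} needs less than an involution. It yields (E1)
in any idempotent semiring with identity that has an element $d$ and a bijection
$a\mapsto a^{\sim}$ such that $ab\leq d$ is equivalent to $b\leq a^{\sim}$. This
hypothesis and its mirror image hold in every involutive residuated lattice, cyclic
or not; under a completeness assumption the corresponding separation theorem is in
\cite{CGQ}. The tropical semiring $\mathbb R\cup\{-\infty\}$ is not anti-involutive
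and is not part of Theorem~\ref{thm_main}. For its exactness see
\cite{JN,Shitov16}.

The proofs of parts (a), (b) and (d) remove intermediate steps from those of
\cite{WJK}, whereas for part (c) we have only shortened the existing argument. We
know \cite{JN,Shitov14,Wilding} through summaries and the account in
\cite{Shitov16}, and claim no priority over them for any individual step. Although
the three main calculations follow a common plan, they remain separate. It would be
interesting to have one condition on scalars from which all three follow with no
more work.

\begin{thebibliography}{99}
\bibitem{CGQ}
G.~Cohen, S.~Gaubert and J.-P.~Quadrat,
Duality and separation theorems in idempotent semimodules,
\textit{Linear Algebra Appl.} 379 (2004), 395--422.

\bibitem{Connell}
I.~G.~Connell, On the group ring,
\textit{Canad. J. Math.} 15 (1963), 650--685.

\bibitem{Garkusha}
G.~A.~Garkusha, FP-injective and weakly quasi-Frobenius rings,
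\textit{J. Math. Sci.} 112 (2002), 4303--4312.

\bibitem{HK}
C.~Hollings and M.~Kambites,
Tropical matrix duality and Green's $\mathcal D$ relation,
\textit{J. London Math. Soc.} 86 (2012), 520--538.

\bibitem{JV}
P.~Jipsen and S.~Vannucci,
Injective and projective semimodules over involutive semirings,
arXiv:2007.11422 (2020).

\bibitem{JN}
M.~Johnson and T.~G.~Nam,
FP-injective semirings, semigroup rings and Leavitt path algebras,
\textit{Comm. Algebra} 45 (2017), 1893--1906.

\bibitem{MR}
D.~Micciancio and O.~Regev, Lattice-based cryptography,
in \textit{Post-Quantum Cryptography}, Springer, 2009, 147--191.

\bibitem{Shitov14}
Y.~Shitov, Group rings that are exact,
\textit{J. Algebra} 403 (2014), 179--184.

\bibitem{Shitov16}
Y.~Shitov, Which semifields are exact?, arXiv:1609.09149 (2016).

\bibitem{Wilding}
D.~Wilding, \textit{Linear Algebra over Semirings},
PhD thesis, University of Manchester, 2015.

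\bibitem{WJK}
D.~Wilding, M.~Johnson and M.~Kambites, Exact rings and semirings,
\textit{J. Algebra} 388 (2013), 324--337; arXiv:1212.5358.
\end{thebibliography}
\end{document}
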